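\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\KL}{\mathcal{N}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Inapproximability of Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x\le y$ be elements of the symmetric group $S_n$. The \emph{Kazhdan--Lusztig polynomial} $P_{x,y}(q)$ records the local intersection cohomology of a Schubert variety, and the positive integer $P_{x,y}(1)$ is the multiplicity of a simple module in a Verma module. One may ask whether this integer can be estimated efficiently, as the permanent of a nonnegative matrix can.

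We answer this question in the negative, assuming $\mathrm{NP}\neq\mathrm{RP}$: for every constant $C>1$, it is NP-hard to approximate $P_{x,y}(1)$ within a factor of $C^n$. The same holds for the individual coefficients, and for the value at any fixed rational number close to $1$. The main tool is a family of Kazhdan--Lusztig varieties which are the toric varieties of flow networks. For bounded-degree members of this family, we show that $P_{x,y}(1)$ is governed by the largest weight of a system of disjoint paths.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Kazhdan--Lusztig polynomials} $P_{x,y}(q)$ are indexed by pairs of permutations $x\le y$ in Bruhat order \cite{KL1}. They appear in several guises: they describe a canonical basis of the Hecke algebra; their coefficients are local intersection cohomology Betti numbers of Schubert varieties \cite{KL2}; and their values at $q=1$ are the composition multiplicities of Verma modules \cite{BeBe,BK}. There are explicit formulas in special cases, such as Grassmannians \cite{LS,Zel} and $321$-hexagon-avoiding permutations \cite{BW}. In general, however, every polynomial with nonnegative integer coefficients and constant term $1$ occurs \cite{Polo}, and the defining recursion runs over a Bruhat interval which may have $n!$ elements.

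This paper is about the problem of \emph{estimating} these polynomials in time polynomial in $n$. Estimation can be much easier than exact computation. The permanent of a nonnegative matrix is $\#\mathrm{P}$-hard to compute, yet it can be approximated deterministically within a factor of $e^n$ \cite{LSW}, and it has a fully polynomial randomized approximation scheme (FPRAS) \cite{JSV}. For multiplicities in representation theory, Narayanan \cite{Nar} proved that Kostka numbers and Littlewood--Richardson coefficients are $\#\mathrm{P}$-hard to compute, which by itself says nothing about approximation. Ikenmeyer, Mulmuley and Walter \cite{IMW} proved that positivity of Kronecker coefficients is NP-hard to decide, which rules out any multiplicative approximation. No such argument is available for $P_{x,y}(1)$, because it is positive exactly when $x\le y$, and this is easy to test. To our knowledge, its approximability has been an open problem.

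Our main result, Theorem \ref{th:main}, says that even very rough estimates are out of reach. For every constant $C>1$, it is NP-hard, given $x\le y$ in $S_n$, to find a rational number $E$ with
\[
C^{-n}\,P_{x,y}(1)\ \le\ E\ \le\ C^{n}\,P_{x,y}(1).
\]
In particular, neither the composition multiplicities of Verma modules for $\mathfrak{sl}_n$ nor the coefficients of Kazhdan--Lusztig polynomials have an FPRAS, unless $\mathrm{NP}=\mathrm{RP}$.

The proof uses a family of Schubert singularities which is flexible enough to encode a graph, but whose intersection cohomology we can still control. Call an integer matrix $A$ \emph{sorted} if, in each row and each column, the positive entries precede the negative ones. To such a matrix we attach a directed graph and a pair $x\le y$, and we show that the transversal slice at $x$ to the Schubert variety of $y$ is the toric variety of the cone of circulations in the graph. We then compare $P_{x,y}(1)$ with the largest weight of a system of disjoint paths. The lower bound comes from the theorem of Braden and MacPherson \cite{BM} on Kalai's conjecture. The upper bound comes from a resolution by a toric quiver variety, as in \cite{AH,HS}.

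Toric behavior of Schubert slices has been studied before. Donten-Bury, Escobar and Portakal \cite{DEP} treated the action of the diagonal torus using directed graphs. Gorsky, Kim and Sherman-Bennett \cite{GKS} and Gao and Gui \cite{GG} studied Richardson varieties which are toric for a larger torus, and \cite{GG} relates these to Kazhdan--Lusztig polynomials. Our tori are also, in general, larger than the diagonal one. To pass from one value of $C$ to all values, we arrange $n^2$ letters in a square and use each letter in two independent copies of the problem. A similar repeated use of letters underlies the large Bruhat hypercubes of \cite{ELPSW}.

The paper is organized in the following way. Section \ref{sec:background} collects what we need on Kazhdan--Lusztig polynomials, Kazhdan--Lusztig varieties and toric varieties. In Section \ref{sec:toric} we construct the toric Kazhdan--Lusztig variety of a sorted matrix. In Section \ref{sec:results} we estimate its Kazhdan--Lusztig polynomial, and we also prove a product formula. Section \ref{sec:hard} combines these results with a reduction from the independent set problem.

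\section{Background}\label{sec:background}

Here we fix notation and recall the results that we will quote. Our reference for Coxeter groups is \cite{BB}. All varieties are complex, and cohomology has rational coefficients.

For $g\in GL_n$ and $0\le k,l\le n$, let $\rho_{k,l}(g)$ be the rank of the submatrix of $g$ in columns $1,\dots,k$ and rows $l+1,\dots,n$. We identify $w\in S_n$ with the matrix having a $1$ in row $w(i)$ of column $i$. If $B$ is the group of upper triangular matrices, then $g\in BwB$ if and only if $\rho_{k,l}(g)=\rho_{k,l}(w)$ for all $k,l$. Moreover, $x\le y$ in Bruhat order if and only if $\rho_{k,l}(x)\le\rho_{k,l}(y)$ for all $k,l$.

The \emph{$R$-polynomials} satisfy $R_{y,y}=1$, and $R_{x,y}\ne0$ if and only if $x\le y$. If $s$ is a simple reflection with $ys<y$, then
\begin{equation}\label{eq:R}
R_{x,y}=\begin{cases}R_{xs,ys}&\text{if }xs<x,\\ qR_{xs,ys}+(q-1)R_{x,ys}&\text{if }xs>x,\end{cases}
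\end{equation}
and the analogous recursion holds on the left. The Kazhdan--Lusztig polynomials are determined by the conditions $P_{y,y}=1$, $\deg P_{x,y}<(\ell(y)-\ell(x))/2$ for $x<y$, and
\begin{equation}\label{eq:P}
q^{\ell(y)-\ell(x)}P_{x,y}(q^{-1})=\sum_{x\le z\le y}R_{x,z}(q)P_{z,y}(q).
\end{equation}
See \cite[Section 5.1]{BB}.

\begin{definition}
Fix $x\in S_n$, and write $i\prec j$ if $i<j$ and $x(i)<x(j)$. Let $\Omega_x$ be the affine space of matrices whose entry in column $i$ and row $x(j)$ is $1$ if $i=j$, a free coordinate $z_{ij}$ if $i\prec j$, and $0$ otherwise. For $y\ge x$, the \emph{Kazhdan--Lusztig variety} is
\[
\KL_{x,y}=\Omega_x\cap\overline{ByB}.
\]
\end{definition}

The product of $\KL_{x,y}$ with an affine space is an open neighborhood of $xB$ in the Schubert variety of $y$; see \cite[Lemma A.4]{KL1} and \cite[Section 3]{WY}. Since Schubert varieties are normal \cite{Brion}, the main theorem of \cite{KL2} gives the following.

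\begin{theorem}\label{th:KL}
The variety $\KL_{x,y}$ is irreducible and normal of dimension $\ell(y)-\ell(x)$, and its general point lies in $ByB$. Its local intersection cohomology at $x$ vanishes in odd degrees, and the dimension in degree $2i$ is the coefficient of $q^i$ in $P_{x,y}(q)$.
\end{theorem}

We say that a pair $i\prec j$ \emph{crosses} $(k,l)$ if $i\le k<j$ and $x(i)\le l<x(j)$. The pairs crossing $(k,l)$ form a product $I\times J$, where
\[
I=\{i\le k \mid x(i)\le l\},\qquad J=\{j>k\mid x(j)>l\}.
\]

\begin{lemma}\label{lem:schur}
For $g\in\Omega_x$ we have $\rho_{k,l}(g)=\rho_{k,l}(x)+\rank M_{k,l}$. Here $M_{k,l}$ is an $I\times J$ matrix whose $(i,j)$ entry is $z_{ij}$ plus a linear combination of monomials
\begin{equation}\label{eq:chain}
z_{i i_1}z_{i_1i_2}\cdots z_{i_r j},\qquad i\prec i_1\prec\dots\prec i_r\prec j,\quad r\ge1.
\end{equation}
\end{lemma}

\begin{proof}
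Let $D=\{i\le k\mid x(i)>l\}$, so that $|D|=\rho_{k,l}(x)$. The submatrix defining $\rho_{k,l}$ has columns $D\sqcup I$ and rows $x(D)\sqcup x(J)$. Its block in columns $D$ and rows $x(D)$ is unitriangular when both are ordered by $D$. Let $M_{k,l}$ be the transpose of the Schur complement of this block. Expanding the inverse of the block as a finite geometric series gives the stated form.
\end{proof}

We next turn to toric varieties. Let $\cone$ be a pointed rational cone which spans the real span of a lattice $L$. The variety $X=\operatorname{Spec}\C[\cone\cap L]$ has a unique torus-fixed point, and its torus orbit closures correspond to the faces of $\cone$. We write $\iota(X)$ for the total dimension of the local intersection cohomology of $X$ at the fixed point. By the K\"unneth formula, $\iota(X\times X')=\iota(X)\iota(X')$.

\begin{example}\label{ex:segre}
Let $X$ be the variety of $a\times b$ matrices of rank at most $1$, where $a\le b$. Choosing a line in $\C^a$ which contains the image gives a resolution of $X$. It is an isomorphism away from $0$, and the fiber over $0$ is $\mathbb{P}^{a-1}$. It is small because $2(a-1)<a+b-1$. Hence $\iota(X)=a=\min(a,b)$.
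\end{example}

\begin{theorem}[\cite{BM}]\label{th:BM}
If $Z$ is the closure of a torus orbit in $X$, then $\iota(Z)\le\iota(X)$.
\end{theorem}

In \cite{BM} the result is stated for $g$-polynomials. The dual of $\cone$ is the cone over a rational polytope $Q$, the subvariety $Z$ corresponds to a face $F$ of $Q$, and $\iota(X)$ and $\iota(Z)$ are the sums of the coefficients of $g(Q)$ and $g(Q/F)$. Braden and MacPherson prove that $g(Q)\ge g(F)\,g(Q/F)$ coefficientwise. This gives Theorem \ref{th:BM}, since these polynomials have nonnegative coefficients and constant term $1$.

The upper bound that we need is a standard consequence of the decomposition theorem; compare \cite{Stanley}.

\begin{proposition}\label{prop:vertices}
If $\Delta$ is a simple rational polyhedron in $L\otimes\mathbb{R}$ with recession cone $\cone$, then $\iota(X)$ is at most the number of vertices of $\Delta$.
\end{proposition}

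\begin{proof}
The normal fan of $\Delta$ defines a simplicial toric variety $X_\Delta$ with a projective birational map to $X$. By the decomposition theorem \cite{BBD}, $IH^*(X)$ is a direct summand of $IH^*(X_\Delta)=H^*(X_\Delta)$. A one-parameter subgroup contracts $X$ to its fixed point, so $\dim IH^*(X)=\iota(X)$. Finally, $X_\Delta$ is simplicial and semi-projective, so $\dim H^*(X_\Delta)$ equals the number of maximal cones of its fan \cite[Sections 2--3]{HS}. This is the number of vertices of $\Delta$.
\end{proof}

\section{The Kazhdan--Lusztig variety of a sorted matrix}\label{sec:toric}

Our aim here is Theorem \ref{th:toric}, which realizes the toric varieties of certain flow networks as Kazhdan--Lusztig varieties. We first describe the networks.

\begin{definition}
Let $A$ be a nonzero integer matrix. A \emph{line} of $A$ is a row or a column. A \emph{terminal} is a position holding a nonzero entry; it is a \emph{source} if the entry is positive and a \emph{sink} if it is negative. The \emph{size} $|c|$ of a terminal $c$ is the absolute value of its entry. A \emph{gate} is a line containing both a source and a sink. We call $A$ \emph{sorted} if in every line all sources precede all sinks. We always assume that every terminal lies in a gate.
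\end{definition}

A terminal $c$ has $|c|$ \emph{points} $(c,r)$, where $1\le r\le|c|$. Let $n$ be the total number of points. A pair $(i,j)$, consisting of a point of a source $s$ and a point of a sink $t$, is \emph{linked} if $s$ and $t$ lie in a common line $m$. This line is unique, and we say that $(i,j)$ \emph{involves} $s$, $m$ and $t$.

\begin{definition}
The directed graph $G_A$ has as its vertices the terminals, the gates, and one more vertex $o$. It has an arc $o\to s$ for each point of a source $s$, and an arc $t\to o$ for each point of a sink $t$. It also has \emph{internal} arcs $s\to m$ and $m\to t$, for each source $s$ and each sink $t$ in a gate $m$.

A \emph{circulation} is a real function on the arcs whose net outflow at each vertex is zero. We let $\cone_A$ denote the cone of nonnegative circulations.
\end{definition}

The directed cycles of $G_A$ have the form $o\to s\to m\to t\to o$, so they are in bijection with the linked pairs. Their indicator vectors generate $\cone_A$. Every arc lies on a directed cycle, so $\cone_A$ contains a strictly positive circulation and spans the space of all circulations.

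\begin{theorem}\label{th:toric}
Given a sorted matrix $A$ with $n$ points, one can compute permutations $x\le y$ in $S_n$, in time polynomial in $n$ and the dimensions of $A$, such that $\KL_{x,y}$ is an affine toric variety with cone $\cone_A$ and fixed point $x$. More precisely, $\KL_{x,y}$ is the closure of the set of matrices in $\Omega_x$ with
\begin{equation}\label{eq:param}
z_{ij}=\begin{cases}u_i\,u_{sm}\,u_{mt}\,u_j&\text{if $(i,j)$ is linked and involves $s,m,t$},\\ 0&\text{otherwise},\end{cases}
\end{equation}
where there is one parameter in $\C^*$ for each arc of $G_A$.
\end{theorem}

Before giving the proof, we define $x$ and examine its crossing pairs. Put $\epsilon(c)=0$ for a source and $\epsilon(c)=1$ for a sink. Order the points $(c,r)$ lexicographically in two ways:
\begin{align*}
\text{\emph{position order}, by}&\quad(\row(c),\ \epsilon(c),\ -\col(c),\ r);\\
\text{\emph{value order}, by}&\quad(\col(c),\ \epsilon(c),\ -\row(c),\ -r).
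\end{align*}
We identify the points with $1,\dots,n$ using position order, and we let $x(i)$ be the rank of the point $i$ in value order. Thus each row of $A$ occupies an interval of positions, and each column occupies an interval of values. We call $k$ a \emph{row break} if no row contains both of the positions $k$ and $k+1$. Likewise $l$ is a \emph{column break} if no column contains both of the values $l$ and $l+1$.

\begin{lemma}\label{lem:cross}
The permutation $x$ has the following properties.
\begin{enumerate}
\item Two points $i,j$ in a common line satisfy $i\prec j$ if and only if $(i,j)$ is linked.
\item A pair $i\prec j$ is not linked if and only if it crosses some $(k,l)$ with $k$ a row break and $l$ a column break.
\item For each $(k,l)$ there are one row and one column such that every linked pair crossing $(k,l)$ involves one of these two lines.
\item For each terminal or gate $c$, there is a pair $(k,l)$ such that the linked pairs crossing $(k,l)$ are exactly those involving $c$.
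\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider two points in the same row. If they have the same value of $\epsilon$, then the two orders compare them in opposite ways. Otherwise the source point comes first in position order. It also comes first in value order, because $A$ is sorted. The argument for a column is the same.

(2) A pair in a common row is not separated by a row break, and a pair in a common column is not separated by a column break. So a linked pair crosses no such $(k,l)$. If $i\prec j$ is not linked, then by (1) the two points lie in different rows and in different columns. We may then take $k$ to be the last position in the row of $i$, and $l$ to be the last value in the column of $i$.

(3) If a pair in a common row crosses $(k,l)$, then that row contains the positions $k$ and $k+1$. If a pair in a common column crosses $(k,l)$, then that column contains the values $l$ and $l+1$.

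(4) First let $c$ be a gate which is a row. Let $k$ be the last position of a source point in $c$, and let $l$ be the last value in the column of the rightmost source of $c$. Every pair involving $c$ crosses $(k,l)$. No other row contains the position $k$, and $l$ is a column break, so no other linked pair crosses $(k,l)$. A gate which is a column is treated symmetrically.

Now let $c$ be a source, and let $k$ and $l$ be the largest position and the largest value of a point of $c$. By (1), every pair involving $c$ crosses $(k,l)$. Conversely, suppose that a linked pair $(i,j)$ crosses $(k,l)$. If it involves a row, then this is the row of $c$, by the proof of (3). In that case $i\le k$ gives $\col(i)\ge\col(c)$, while $x(i)\le l$ gives $\col(i)\le\col(c)$. Hence $i$ is a point of $c$. If the pair involves a column, we exchange the roles of rows and columns.

Finally, if $c$ is a sink, let $k+1$ and $l+1$ be the smallest position and the smallest value of a point of $c$. The same argument, applied to $j$ with the inequalities reversed, shows that $j$ is a point of $c$.
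\end{proof}

\begin{lemma}\label{lem:holes}
For $g\in\Omega_x$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M_{k,l}=0$ whenever $k$ is a row break and $l$ is a column break;
\item[(ii)] $z_{ij}=0$ whenever $i\prec j$ is not linked.
\end{enumerate}
When they hold, the entries of every $M_{k,l}$ are just the coordinates $z_{ij}$ of the pairs crossing $(k,l)$.
\end{lemma}

\begin{proof}
No point belongs to both a source and a sink. Therefore each monomial \eqref{eq:chain} has a factor $z_{i'j'}$ which is not linked, and this factor satisfies $j'-i'<j-i$. If (ii) holds, then all of these monomials vanish. This proves the last sentence, and (i) follows from Lemma \ref{lem:cross}(2).

Conversely, assume (i), and let $i\prec j$ be a pair which is not linked. By induction on $j-i$, the monomials \eqref{eq:chain} from $i$ to $j$ vanish. By Lemma \ref{lem:cross}(2), $z_{ij}$ is then an entry of one of the matrices in (i), so it is zero.
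\end{proof}

With these lemmas in hand, we can prove the theorem.

\begin{proof}[Proof of Theorem \ref{th:toric}]
For a terminal or gate $c$, the linked pairs involving $c$ form a product set. Let $Z^c$ be the matrix of their coordinates. Let $Y\subset\Omega_x$ be the locus where the unlinked coordinates vanish and every $Z^c$ has rank at most $1$. By Lemmas \ref{lem:schur}, \ref{lem:cross}(4) and \ref{lem:holes}, the set $Y$ is defined by upper bounds on some of the ranks $\rho_{k,l}$. It is therefore a finite union of Kazhdan--Lusztig varieties $\KL_{x,w}$.

Let $Y^\circ\subset Y$ be the open set where all linked coordinates are nonzero. We claim that $Y^\circ$ is the set \eqref{eq:param}. The matrices \eqref{eq:param} clearly lie in $Y^\circ$. Conversely, take a point of $Y^\circ$. For each source $s$, choose a vector $(u_i)$ spanning the column space of $Z^s$. For each sink $t$, choose a vector $(u_j)$ spanning the row space of $Z^t$. The block of coordinates involving both $s$ and $t$ then has the form $(\gamma_{st}u_iu_j)$. For a gate $m$, the condition $\rank Z^m=1$ says that the matrix $(\gamma_{st})_{s,t\in m}$ has rank $1$, so $\gamma_{st}=u_{sm}u_{mt}$. All of these parameters are nonzero, which proves the claim.

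It follows that $Y^\circ$ is nonempty, irreducible and open in $Y$. Its closure is thus an irreducible component of $Y$, and so it equals $\KL_{x,y}$ for some $y$. The exponent vectors of the monomials in \eqref{eq:param} are the directed cycles of $G_A$. Since $\KL_{x,y}$ is normal, it is the toric variety of the cone $\cone_A$, with respect to the lattice generated by these cycles. Its fixed point is the origin $x$ of $\Omega_x$.

It remains to compute $y$. We show that $\rank M_{k,l}$ is constant on $Y^\circ$. By Lemmas \ref{lem:cross}(3) and \ref{lem:holes}, the nonzero entries of $M_{k,l}$ form at most two disjoint submatrices $I_1\times J_1$ and $I_2\times J_2$, one coming from a row gate and one from a column gate. Each has rank $1$, so we need only consider the case that both are present. If $I_1\ne I_2$ and $J_1\neq J_2$, then their union is not a product set, and the rank is $2$. If $I_1=I_2$, then these points belong to the unique terminal $s$ at which the two gates meet. In that case the nonzero entries form a submatrix of $Z^s$, and the rank is $1$. The case $J_1=J_2$ is the same.

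Hence $Y^\circ$ lies in a single double coset, which must be $ByB$. So $y$ can be found by Gaussian elimination from the $0/1$ matrix obtained by setting every parameter in \eqref{eq:param} equal to $1$.
\end{proof}

\begin{example}\label{ex:small}
Consider the sorted matrices
\[
A=\begin{pmatrix}2&-2\end{pmatrix}\qquad\text{and}\qquad A'=\begin{pmatrix}2&-1\\-1&0\end{pmatrix}.
\]
Both give $x=2143$ and $y=4231$. The variety $\KL_{x,y}$ consists of the $2\times2$ matrices of rank at most $1$, and $P_{x,y}=1+q$. For $A'$, the rank condition comes from the source which is shared by the two gates.
\end{example}

\section{Results on Kazhdan--Lusztig polynomials}\label{sec:results}

We now prove two results about Kazhdan--Lusztig polynomials. The first estimates $P_{x,y}(1)$ for the permutations of Theorem \ref{th:toric}. The second produces high powers of a given polynomial in a comparatively small symmetric group.

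\subsection{An estimate in terms of disjoint paths}

For a sorted matrix $A$, we write $P_A(q)$ for the polynomial $P_{x,y}(q)$, with $x$ and $y$ as in Theorem \ref{th:toric}.

\begin{definition}
A \emph{route} is a path $s\to m\to t$ in $G_A$ from a source through a gate to a sink. Its \emph{weight} is $\min(|s|,|t|)$. A \emph{packing} is a set of vertex-disjoint routes, and its weight is the product of their weights. Let $\wt(A)$ be the largest weight of a packing.
\end{definition}

\begin{theorem}\label{th:estimate}
Let $A$ be a sorted matrix with $\tau$ terminals, in which every line has at most two sources and at most two sinks. Then
\[
\wt(A)\ \le\ P_A(1)\ \le\ 32^{\tau}\wt(A).
\]
\end{theorem}

The point is that the factor $32^\tau$ does not depend on the sizes of the terminals. We will obtain the upper bound by counting spanning trees.

Given a real function $\theta$ on the vertices of $G_A$ other than $o$, a \emph{$\theta$-flow} is a real function on the arcs with net outflow $\theta(v)$ at each vertex $v\ne o$. Every spanning tree of the underlying undirected multigraph supports a unique $\theta$-flow. We call the tree \emph{$\theta$-feasible} if this flow is nonnegative. Define $\theta_A$ by
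\[
\theta_A(s)=|s|,\qquad \theta_A(m)=0,\qquad \theta_A(t)=-|t|
\]
for sources $s$, gates $m$ and sinks $t$.

\begin{lemma}\label{lem:trees}
The number $P_A(1)$ is at most the number of $\theta_A$-feasible spanning trees.
\end{lemma}

\begin{proof}
The value of the $\theta$-flow of a spanning tree on one of its arcs is, up to sign, the sum of $\theta$ over a nonempty set of vertices. We can therefore choose a rational $\theta$ for which none of these values is zero. We choose it so close to $\theta_A$ that every $\theta$-feasible tree is also $\theta_A$-feasible.

Let $\Delta$ be the polyhedron of nonnegative $\theta$-flows. It lies in a rational translate of the space of circulations. It is nonempty, since we may add a large positive circulation to any $\theta$-flow, and its recession cone is $\cone_A$. Its vertices are the flows of the $\theta$-feasible trees. At such a vertex the vanishing coordinates are exactly the arcs outside the tree, and their number is the dimension of the space of circulations. Thus $\Delta$ is simple. The lemma now follows from Theorems \ref{th:KL} and \ref{th:toric} and Proposition \ref{prop:vertices}.
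\end{proof}

When we delete $o$ from a spanning tree, each of the remaining components was joined to $o$ by exactly one arc. We call the terminal on this arc the \emph{root} of the component.

\begin{lemma}\label{lem:roots}
Let $A$ be as in Theorem \ref{th:estimate}. In a $\theta_A$-feasible spanning tree, the component with root $c$ contains a route of weight at least $|c|/4$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be the flow of the tree, and suppose that $c$ is a source. The total flow on the internal arcs leaving $c$ is at least $|c|$. Since flow is conserved at the gates,
\[
|c|\ \le\ \sum f(m\to t),
\]
where the sum is over the routes $c\to m\to t$ with positive flow on both arcs. These routes lie in the component of $c$, and there are at most four of them. The sink $t$ of such a route is not a root, so it sends no flow to $o$, and its total inflow is exactly $|t|$. Hence $f(m\to t)\le|t|$, and one of the routes has $|t|\ge|c|/4$. If $c$ is a sink, we apply the same argument with all arcs reversed.
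\end{proof}

\begin{proof}[Proof of Theorem \ref{th:estimate}]
We begin with the lower bound. Fix a packing. The nonnegative circulations which vanish on all internal arcs outside the packing form a face of $\cone_A$. The directed cycles in this face are those which follow a route of the packing. By \eqref{eq:param}, the corresponding orbit closure $Z\subset\KL_{x,y}$ is the product, over the routes $s\to m\to t$ of the packing, of the varieties of $|s|\times|t|$ matrices of rank at most $1$. By Example \ref{ex:segre}, $\iota(Z)$ is the weight of the packing. Theorem \ref{th:BM} now gives $\iota(Z)\le\iota(\KL_{x,y})=P_A(1)$.

For the upper bound we count $\theta_A$-feasible trees. Each terminal lies in at most two gates, so there are at most $2\tau$ internal arcs. There are thus at most $4^\tau$ choices for the set of internal arcs of the tree, and at most $2^\tau$ choices for its set of roots. It remains to choose, for each root $c$, one of the $|c|$ arcs joining it to $o$. The routes supplied by Lemma \ref{lem:roots} lie in different components, so they form a packing. Consequently, for a feasible tree,
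\[
\prod_{c\text{ a root}}|c|\ \le\ 4^{\tau}\wt(A).
\]
There are therefore at most $32^\tau\wt(A)$ feasible trees, and Lemma \ref{lem:trees} completes the proof.
\end{proof}

\begin{example}
In Example \ref{ex:small} we have $\wt(A)=2=P_A(1)$, while $\wt(A')=1<2=P_{A'}(1)$. So the lower bound is sometimes attained and sometimes strict.
\end{example}

\subsection{A product formula}

Placing $n$ copies of a pair $x\le y$ side by side gives a pair in $S_{n^2}$ whose Kazhdan--Lusztig polynomial is $P_{x,y}^{\,n}$. The following application of standard facts about double cosets doubles this exponent.

\begin{proposition}\label{prop:square}
Given $x\le y$ in $S_n$, one can compute in polynomial time permutations $x'\le y'$ in $S_{n^2}$ such that $P_{x',y'}=P_{x,y}^{\,2n}$.
\end{proposition}

\begin{proof}
Let $H\cong(S_n)^n$ be the parabolic subgroup of $S_{n^2}$ which preserves each of the $n$ consecutive blocks of $n$ letters. Define an involution $w$ by
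\[
w((i-1)n+j)=(j-1)n+i,\qquad 1\le i,j\le n.
\]
Both $w$ and $w^{-1}$ are increasing on each block, so $w$ is the shortest element of $HwH$. Also $H\cap wHw^{-1}$ is trivial. It follows that each element of $HwH$ is uniquely of the form $awb$ with $a,b\in H$, and that $\ell(awb)=\ell(a)+\ell(w)+\ell(b)$.

We claim that
\begin{equation}\label{eq:Rprod}
R_{awb,\,a'wb'}=R_{a,a'}\,R_{b,b'}\qquad\text{for all }a,b,a',b'\in H.
\end{equation}
If $a'$ and $b'$ are both the identity, this holds by comparing lengths. In general it follows by induction on $\ell(a')+\ell(b')$: apply \eqref{eq:R} with a right descent of $b'$, or its left-handed version with a left descent of $a'$. In particular, $awb\le a'wb'$ if and only if $a\le a'$ and $b\le b'$.

The double coset $HwH$ is determined by the ranks $\rho_{k,l}$ with $k$ and $l$ divisible by $n$. Hence every permutation lying between two elements of $HwH$ belongs to $HwH$. By \eqref{eq:Rprod}, the products $P_{a,a'}P_{b,b'}$ satisfy the equations \eqref{eq:P} for the intervals of $HwH$, and they also satisfy the degree conditions. Therefore
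\[
P_{awb,\,a'wb'}=P_{a,a'}\,P_{b,b'}.
\]
For the same reason, Kazhdan--Lusztig polynomials are multiplicative over the factors of $H$. We finish by taking $a=b=(x,\dots,x)$ and $a'=b'=(y,\dots,y)$.
\end{proof}

\section{Kazhdan--Lusztig polynomials are hard to approximate}\label{sec:hard}

We say that a rational number $E$ \emph{approximates} $V\ge0$ \emph{within a factor of} $F$ if $V/F\le E\le FV$. Permutations are given in one-line notation. We can now state our main theorem.

\begin{theorem}\label{th:main}
There is a constant $\delta>0$ with the following property. Fix any $C>1$ and any rational $q_0$ with $|q_0-1|<\delta$, for instance $q_0=1$. Then it is NP-hard, given $x\le y$ in $S_n$, to approximate $P_{x,y}(q_0)$ within a factor of $C^n$.
\end{theorem}

The proof relies on the following consequence of the PCP theorem. For a graph $G$, let $\alpha(G)$ be the largest size of an independent set.

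\begin{theorem}[\cite{AK,CC}]\label{th:MIS}
There is a constant $\varepsilon>0$ such that it is NP-hard, given a $3$-regular graph $G$ with $N$ vertices, to estimate $\alpha(G)$ with additive error at most $\varepsilon N$.
\end{theorem}

This is usually stated with a multiplicative error. The two forms are equivalent, because $N/4\le\alpha(G)\le N$.

\subsection{From independent sets to packings}

Let $G$ be a $3$-regular graph with $N$ vertices. A \emph{dart} is a pair $d=(v,e)$, where $v$ is an endpoint of the edge $e$. At each vertex we order the three darts cyclically, writing $d^+$ for the successor of $d$, and we \emph{mark} two of them.

Fix an integer $K\ge2$. We define a matrix $A_G$ with a row $\mathsf{R}_d$ and a column $\mathsf{C}_d$ for each dart $d$, and a column $\mathsf{H}_e$ for each edge $e$. Its nonzero entries are listed below, where $d=(v,e)$. The word ``private'' stands for an additional line containing no other nonzero entry.
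\[
\begin{array}{c|c|c|l}
\text{terminal}&\text{row}&\text{column}&\text{entry}\\ \hline
S_d&\mathsf{R}_d&\mathsf{C}_d&+K^3\\
s_d&\mathsf{R}_d&\mathsf{C}_{d^+}&+K^2\\
T_d&\mathsf{R}_d&\mathsf{H}_e&-K^3\\
t_d&\mathsf{R}_d&\text{private}&-K^2\\
U_d&\text{private}&\mathsf{C}_d&-K^3\text{ if $d$ is marked},\ -K^2\text{ if not}\\
W_e&\text{private}&\mathsf{H}_e&+K^2
\end{array}
\]
The private rows of the $W_e$ come first, then the rows $\mathsf{R}_d$, and then the private rows of the $U_d$. The columns $\mathsf{C}_d$ come before all other columns. With this ordering $A_G$ is sorted, and each line has at most two sources and two sinks. There are $33N/2\le17N$ terminals. The gates are the $15N/2$ lines $\mathsf{R}_d$, $\mathsf{C}_d$ and $\mathsf{H}_e$.

\begin{proposition}\label{prop:reduction}
We have $\wt(A_G)=K^{17N+\alpha(G)}$.
\end{proposition}

\begin{proof}
Every route has weight $K^2$ or $K^3$, and we call it \emph{heavy} in the second case. A heavy route starts at some source $S_d$, and we say that it \emph{belongs} to the vertex of $d$. A packing with $h$ heavy routes and $b$ unused gates has weight $K^{15N-2b+h}$. We must therefore show that the maximum of $h-2b$ is $2N+\alpha(G)$.

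Let $\mathcal{I}$ be an independent set. For the darts $d$ at vertices in $\mathcal{I}$, take the routes
\[
S_d\to\mathsf{R}_d\to T_d\qquad\text{and}\qquad s_d\to\mathsf{C}_{d^+}\to U_{d^+}.
\]
For all other darts, take the routes
\[
s_d\to\mathsf{R}_d\to t_d\qquad\text{and}\qquad S_d\to\mathsf{C}_{d}\to U_{d}.
\]
Each edge $e$ has a dart $d$ whose vertex is not in $\mathcal{I}$. Choose one, and add the route $W_e\to\mathsf{H}_e\to T_d$. The result is a packing which uses every gate. Three heavy routes belong to each vertex in $\mathcal{I}$, and two belong to each other vertex. So $h-2b=2N+|\mathcal{I}|$.

Conversely, consider any packing. Call a vertex $v$ \emph{full} if the gates $\mathsf{R}_d$, $\mathsf{C}_d$ and $\mathsf{H}_e$ are used for all three darts $d=(v,e)$. At most $2b$ vertices are not full, and at most three heavy routes belong to any vertex.

Suppose that $v$ is full. In $G_A$, the six gates $\mathsf{R}_d,\mathsf{C}_d$ at $v$ and the six sources $S_d,s_d$ at $v$ form an undirected cycle of length $12$, and these gates contain no other sources. The packing induces one of the two perfect matchings of this cycle. In the first, each $S_d$ is routed through $\mathsf{C}_d$, and exactly two heavy routes belong to $v$. In the second, each $S_d$ is routed through $\mathsf{R}_d$, and its route is heavy only if it ends at $T_d$.

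Let $\mathcal{I}$ be the set of full vertices to which three heavy routes belong. By the previous paragraph, for each dart $d$ at a vertex of $\mathcal{I}$, the sink $T_d$ is used by a route through $\mathsf{R}_d$. If both ends of an edge $e$ were in $\mathcal{I}$, then both sinks in $\mathsf{H}_e$ would be taken, and $\mathsf{H}_e$ would be unused. This contradicts fullness, so $\mathcal{I}$ is independent. We conclude that
\[
h\ \le\ 2N+|\mathcal{I}|+2b\ \le\ 2N+\alpha(G)+2b. \qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\varepsilon$ be as in Theorem \ref{th:MIS}. Choose an integer $K\ge2$ with $32^{17}\le K^{\varepsilon/4}$. Then choose $0<\delta<1$ so that
\[
\max(q_0,q_0^{-1})^{34K^3}\le K^{\varepsilon/4}\qquad\text{whenever }|q_0-1|<\delta.
\]
Finally, given $C$, choose an integer $r\ge0$ with $C^{17K^3/2^r}\le K^{\varepsilon/4}$. None of these constants depends on the input.

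Let $G$ be a $3$-regular graph with $N$ vertices. Applying Theorem \ref{th:toric} to $A_G$, we compute permutations $x\le y$ in $S_n$, where $n\le17K^3N$. By Theorem \ref{th:estimate} and Proposition \ref{prop:reduction},
\[
\bigl|\log_KP_{x,y}(1)-17N-\alpha(G)\bigr|\ \le\ \varepsilon N/4.
\]
The dimension $\ell(y)-\ell(x)$ of $\cone_{A_G}$ is at most the number of arcs, which is at most $3n$. So $P_{x,y}$ has degree at most $2n\le34K^3N$. Since its coefficients are nonnegative, our choice of $\delta$ gives
\begin{equation}\label{eq:gap}
\bigl|\log_KP_{x,y}(q_0)-17N-\alpha(G)\bigr|\ \le\ \varepsilon N/2.
\end{equation}

Now apply Proposition \ref{prop:square} $r$ times. Each application squares the number of letters, and doubles the ratio of the exponent to the number of letters. As $r$ is a constant, we obtain in polynomial time permutations $x'\le y'$ in $S_{n'}$ with
\[
n'=n^{2^r},\qquad P_{x',y'}=P_{x,y}^{\,p},\qquad p=2^r\,n'/n.
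\]
Suppose that $E$ approximates $P_{x',y'}(q_0)$ within a factor of $C^{n'}$. Then
\[
\Bigl|\frac1p\log_KE-\log_KP_{x,y}(q_0)\Bigr|\ \le\ \frac{n}{2^r}\log_KC\ \le\ \varepsilon N/4.
\]
Together with \eqref{eq:gap}, this shows that $\frac1p\log_KE-17N$ differs from $\alpha(G)$ by at most $3\varepsilon N/4$. We can compute this quantity to within $\varepsilon N/4$ in polynomial time. The theorem now follows from Theorem \ref{th:MIS}.
\end{proof}

\begin{corollary}
Fix $C>1$. Each of the following quantities is NP-hard to approximate within a factor of $C^n$, given $x\le y$ in $S_n$:
\begin{enumerate}
\item the multiplicity of the simple $\mathfrak{sl}_n$-module $L(y\cdot0)$ in the Verma module $M(x\cdot0)$;
\item the coefficient of $q^i$ in $P_{x,y}(q)$, where $i$ is part of the input.
\end{enumerate}
Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time randomized algorithm achieves such an approximation with probability at least $3/4$. In particular, under this assumption, neither quantity has an FPRAS.
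\end{corollary}

\begin{proof}
The multiplicity in (1) is $P_{x,y}(1)$ \cite{BeBe,BK}. For (2), there are at most $n^2$ coefficients to consider, and they are nonnegative. Adding approximations of them gives an approximation of $P_{x,y}(1)$ within the same factor. Finally, the error probability of a randomized algorithm can be made exponentially small by taking the median of repeated runs. Such an algorithm would therefore give $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\begin{remark}
If $C>1$ is close enough to $1$, we may take $r=0$ in the proof of Theorem \ref{th:main}. For such $C$, the problem remains NP-hard when restricted to pairs for which $\KL_{x,y}$ is toric. Since $S_n$ is a standard parabolic subgroup of the Weyl groups of types $B_n$ and $D_n$, Theorem \ref{th:main} also holds in those types. Our argument does not address values $q_0$ far from $1$.
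\end{remark}

\end{document}
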